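\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{df}[theorem]{Definition}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\A{\mathbf{A}}
\def\PP{\mathbf{P}}
\def\OL{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\MM{\mathcal{M}}
\def\WW{\mathcal{W}}
\def\CH{\mathrm{CH}}
\def\Nm{\mathrm{Nm}}
\def\Pic{\mathrm{Pic}}
\def\sgn{\mathrm{sgn}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\bd{\mathbf{d}}
\def\bp{\mathbf{p}}

\begin{document}

\title{Voisin's conjecture for some surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC2020 classification: 14C15, 14C25, 14C30, 14J29}
\maketitle

\section{Introduction}

Let $S$ be a smooth projective complex surface of geometric genus $p_g$, and let
$T(S) \subset \CH_0(S)$ be the group of classes of degree zero with trivial image in the
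Albanese variety. Mumford~\cite{Mumford} showed that $T(S)$ is very large whenever
$p_g > 0$. Nevertheless, Voisin~\cite{Voisin,VoisinBook} conjectured that it behaves under
exterior products like a vector space of dimension $p_g$: if $N > p_g$, then
\begin{equation} \label{eq:voisin}
\sum_{\sigma \in \mathfrak{S}_N} \sgn(\sigma)\, z_{\sigma(1)} \times \cdots \times z_{\sigma(N)} = 0
\quad \text{in } \CH_0(S^N)
\end{equation}
for all $z_1, \ldots, z_N \in T(S)$. When $p_g = 0$, this is Bloch's conjecture. Voisin
proved~\eqref{eq:voisin} for Kummer surfaces and for certain K3 surfaces of low degree, and
Laterveer~\cite{Lat1} treated further families with $p_g = 1$. Vial~\cite{Vial} proved the
analogous statement for abelian varieties. There are also examples of general type with
$p_g$ arbitrarily large~\cite{Lat2,LV}. The proofs for those examples use the fact that their
motives come from curves, and so are finite dimensional in the sense of
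Kimura~\cite{Kimura}.

We do not prove the conjecture in general. We prove it, with the exact bound $N > p_g$, for a
class of surfaces fibred in curves of arbitrarily large genus and varying moduli, over a base
curve of any genus. The argument makes no use of finite dimensionality.

\begin{theorem} \label{theorem:main}
Let $Y$ be a smooth connected projective curve of genus $g$, let $a,b,c,d$ be non-zero
sections of a line bundle $\LL$ of degree $e$ on $Y$, and let $m,n \ge 2$. Let
$\Sigma \subset Y \times \PP^1 \times \PP^1$ be the hypersurface
\begin{equation} \label{eq:surface}
a\, x^m y^n + b\, x^m + c\, y^n + d = 0.
\end{equation}
Assume the following:
\begin{enumerate}
\item[(i)] The function $ad/bc$ on $Y$ is not constant.
\item[(ii)] The singularities of $\Sigma$ are at worst rational double points.
\end{enumerate}
Then Voisin's conjecture holds for every smooth projective model of $\Sigma$. It also holds for
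every smooth projective model of $\Sigma/G$, where $G$ is any subgroup of
$\mu_m \times \mu_n$, acting by multiplication on $x$ and $y$.
\end{theorem}

The geometric genus of $\Sigma$ is $(m-1)(n-1)(e+g-1)$, and its canonical bundle is ample as
soon as $m,n,e \ge 3$. For $(m,n) = (3,2)$ and $g = 0$, one obtains surfaces on the Noether
line (Theorem~\ref{theorem:example}).

We deduce Theorem~\ref{theorem:main} from a finer statement, which concerns one character at a
time, needs no hypothesis on singularities, and holds in every dimension. Take $k$ equations of
the form~\eqref{eq:surface} over the same curve $Y$, each satisfying~(i), with exponents
$m_j,n_j$ and line bundles of degrees $e_j$. The generic fibre of the $j$th equation is a smooth
curve of genus $(m_j-1)(n_j-1)$. Let $S_j \rightarrow Y$ be a smooth projective surface with
this generic fibre on which $\Gamma_j = \mu_{m_j} \times \mu_{n_j}$ acts, and put
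$$V = S_1 \times_Y \cdots \times_Y S_k, \qquad \Gamma = \Gamma_1 \times \cdots \times \Gamma_k,
\qquad e = e_1 + \cdots + e_k.$$
Then $V$ is an irreducible projective variety of dimension $k+1$. Call a character of $\Gamma$
\emph{primitive} if it is non-trivial on each of the $2k$ cyclic factors.

\begin{theorem} \label{theorem:two}
Let $\chi$ be a primitive character, and let $N \ge e + g$. If $z_1, \ldots, z_N$ belong to the
$\chi$-eigenspace of $\CH_0(V) \otimes \C$, then
$$\sum_{\sigma \in \mathfrak{S}_N} \sgn(\sigma)^k\, z_{\sigma(1)} \times \cdots \times z_{\sigma(N)} = 0
\quad \text{in } \CH_0(V^N) \otimes \C.$$
\end{theorem}

In the situation of Theorem~\ref{theorem:main}, each primitive character occurs exactly $e+g-1$
times in the space of holomorphic $2$-forms. A correspondence which kills $\CH_0$ also kills
holomorphic forms, so the bound $e+g$ cannot be lowered.

One would like to prove such a relation by moving a configuration of $N$ points along a rational
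curve. However, the symmetric powers of a surface of general type are not uniruled. We therefore
replace the permutation action of $\mathfrak{S}_N$ by a different birational action, defined on a
finite quotient of $V^N$. Each point of $S_j$ determines a $2 \times 2$ matrix of linear
polynomials, and $\mathfrak{S}_N$ acts by factoring a product of $N$ such matrices in a new
order. The cycle which we wish to kill is constant on the orbits of this action. The quotient is
given by explicit equations, from which one sees that it is uniruled for $N \ge e+g$.

Actions by refactorization are familiar from the theory of Yang--Baxter maps~\cite{Veselov},
and the two-point map used below is a quadrirational map of the kind classified by Adler,
Bobenko, and Suris~\cite{ABS}. Products of such matrices describe chains of modifications of rank
two bundles on $\PP^1$, which Logan and Weinstein~\cite{LW} have related to products of fibres of
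an elliptic surface. The idea of seeking vanishing along the fibres of the Abel--Jacobi map is
borrowed from geometric class field theory and from Deligne's vanishing theorem
(see~\cite{Drinfeld}). No result from these papers is needed in the proofs.

All varieties are over $\C$. We shall use without comment that $\CH_0$ of an irreducible
projective variety is generated by the points of any dense open subset, and that a dominant
generically finite rational map of smooth projective varieties induces a pullback and a
pushforward on $\CH_0$.

\section{Some Matrix Algebra}

Let $z$ be a variable, and write $T = z^2$. For $\xi,\eta \in \C^{\times}$, put
$$L(\xi,\eta) = \left( \begin{matrix} \xi^{-1} & (1 - \xi^{-1}) z \\ (1 - \eta^{-1}) z & \eta^{-1} \end{matrix} \right),
\qquad t(\xi,\eta) = (1-\xi)(1-\eta).$$
Thus $\det L = (1 - tT)/\xi\eta$.

\begin{df}
Let $\MM_N$ be the set of matrices
$$M = \left( \begin{matrix} \alpha(T) & z \beta(T) \\ z \gamma(T) & \delta(T) \end{matrix} \right)$$
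whose entries are polynomials in $z$ of degree at most $N$, and which satisfy
$\alpha(1) + \beta(1) = \gamma(1) + \delta(1) = 1$.
\end{df}

Each row has $N+1$ coefficients, so $\MM_N$ is an affine space of dimension $2N$. Given $N$ pairs
$(\xi_i,\eta_i)$, write $L_i = L(\xi_i,\eta_i)$ and $t_i = t(\xi_i,\eta_i)$. The product
$M = L_1 \cdots L_N$ lies in $\MM_N$, and
\begin{equation} \label{eq:invariants}
\alpha(0) = \prod \xi_i^{-1}, \qquad \delta(0) = \prod \eta_i^{-1}, \qquad
\det M = \alpha(0)\delta(0) \prod (1 - t_i T).
\end{equation}

\begin{lemma} \label{lemma:factor}
For general $M \in \MM_N$, the polynomial $\det M$ has $N$ distinct non-zero roots. For every
ordering $t_1^{-1}, \ldots, t_N^{-1}$ of these roots, there is a unique factorization
$M = L(\xi_1,\eta_1) \cdots L(\xi_N,\eta_N)$ with $t(\xi_i,\eta_i) = t_i$. The $\xi_i$ and
$\eta_i$ are rational functions of $(M,t_1,\ldots,t_N)$.
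\end{lemma}

\begin{proof}
Fix a general bottom row, and consider the linear map
$$(\alpha,\beta) \mapsto \alpha \delta - T \beta \gamma$$
from top rows, with no condition at $T = 1$, to polynomials in $T$ of degree at most $N$. Since
$\delta$ and $T\gamma$ are coprime, an element of the kernel has the form
$(\alpha,\beta) = (T \gamma h, \delta h)$ for a polynomial $h$. If $N$ is even, the degree of
$\delta$ exceeds the degree allowed for $\beta$. If $N$ is odd, the degree of $T\gamma$ exceeds
the degree allowed for $\alpha$. In either case $h = 0$, and our map is an isomorphism between
spaces of dimension $N+1$. The condition $\alpha(1)+\beta(1) = 1$ fixes the scale of the top row.
Hence the bottom row, together with the determinant up to scalars, gives a birational map
$\MM_N \dashrightarrow \A^N \times \PP^N$. This proves the first claim. It also shows that the
variety $\widetilde{\MM}_N$ of general matrices with an ordering of the roots is irreducible of
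dimension $2N$.

Next, a general point $(\xi_i,\eta_i)_i \in \A^{2N}$ can be recovered rationally from
$(L_1 \cdots L_N, t_1, \ldots, t_N)$. Indeed, when $z^2 = t_N^{-1}$, the matrix $L_N$ kills the
column vector with entries $(1-\xi_N)z$ and $1$. Therefore
$$(1 - \xi_N)\, \alpha(t_N^{-1}) + \beta(t_N^{-1}) = 0.$$
The coefficient $\alpha(t_N^{-1})$ is not identically zero, as one sees by taking
$L_1, \ldots, L_{N-1}$ to be the identity. This determines $\xi_N$, and then $t_N$ determines
$\eta_N$. Now replace $M$ by $M L_N^{-1}$ and continue. It follows that the product map
$\A^{2N} \dashrightarrow \MM_N$ is generically finite, hence dominant, and that its lift to
$\widetilde{\MM}_N$ is birational.
\end{proof}

Reordering the roots thus defines a birational action of $\mathfrak{S}_N$ on $\A^{2N}$, which we
call \emph{refactorization}. It permutes the $t_i$, and by~\eqref{eq:invariants} it fixes
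$\prod \xi_i$ and $\prod \eta_i$. By uniqueness, the transposition $(i,i+1)$ refactors
$L_i L_{i+1}$ and leaves the other factors alone. It has the following description.

\begin{lemma} \label{lemma:two}
Let $u = (\xi,\eta)$ and $u' = (\xi',\eta')$ be general points of the group $(\C^{\times})^2$.
The equations
$$t(v) = t(u), \qquad t(v') = t(u'), \qquad v v' = u u'$$
have exactly two solutions $(v,v')$. One is $(u,u')$, and the other satisfies
$L(u)L(u') = L(v')L(v)$.
\end{lemma}

\begin{proof}
The second solution exists by Lemma~\ref{lemma:factor}. It differs from the first because $L(u)$
and $L(u')$ do not commute in general: if $\xi' = 1$, the upper right entries of the two products
are $(1-\xi^{-1})z/\eta'$ and $(1-\xi^{-1})z$. For any solution, $v = (v_1,v_2)$ lies on the two
curves
$$(1 - v_1)(1 - v_2) = t(u), \qquad (v_1 - \xi\xi')(v_2 - \eta\eta') = t(u')\, v_1 v_2$$
of bidegree $(1,1)$ in $\PP^1 \times \PP^1$. The first is irreducible, and they are distinct
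since $\xi\xi' \ne \eta\eta'$. So they have at most two points in common.
\end{proof}

\section{Cycles in the Fibres}

We begin with a single equation~\eqref{eq:surface} satisfying~(i), and write
$S \rightarrow Y$ for the corresponding smooth surface. Consider the rational functions
$$\xi = - \frac{a}{c}\, x^m, \qquad \eta = - \frac{a}{b}\, y^n, \qquad t = 1 - \frac{ad}{bc}.$$
In these terms, \eqref{eq:surface} reads $(1-\xi)(1-\eta) = t$. Since $t$ is not constant, the map
$(\xi,\eta): S \dashrightarrow \A^2$ is dominant. We write $L(p)$ for $L(\xi(p),\eta(p))$. For a
character $\chi$ of $\Gamma = \mu_m \times \mu_n$, put
$$[p]_{\chi} = \sum_{\theta \in \Gamma} \chi(\theta)^{-1} [\theta p].$$
We use the same notation for points of $V$. From now until the end of the proof of
Theorem~\ref{theorem:two}, Chow groups have coefficients in $\C$.

\begin{lemma} \label{lemma:cusp}
If $s_0 \in Y$ is a zero of $t$, then the fibre $S_{s_0}$ is a connected union of rational
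curves.
\end{lemma}

\begin{proof}
The fibre is connected because the general fibre is. Choose a finite cover $Y' \rightarrow Y$ on
which $-a/c$ is an $m$th power and $-a/b$ is an $n$th power. The base change of $S$ is birational
to the surface $(1 - x^m)(1 - y^n) = t$ in $Y' \times \PP^1 \times \PP^1$. Each fibre of this
surface above $s_0$ is a nodal union of $m+n$ lines, along which the surface has only
singularities of type $A$. Resolve the singularities, and then blow up points until the map to
$S$ is a morphism. The fibres above $s_0$ still consist of rational curves, and they cover
$S_{s_0}$.
\end{proof}

Let $(p,p')$ be a general point of $S \times S$, lying over $(s,s')$. By Lemma~\ref{lemma:two},
there are points $q \in S_s$ and $q' \in S_{s'}$ with $L(p)L(p') = L(q')L(q)$. Then $x(q)x(q')$
and $x(p)x(p')$ have the same $m$th power, and $y(q)y(q')$ and $y(p)y(p')$ have the same $n$th
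power. After moving $q$ by an element of $\Gamma$, we may assume that
$$x(q)x(q') = x(p)x(p'), \qquad y(q)y(q') = y(p)y(p').$$

\begin{lemma} \label{lemma:sign}
If $\chi$ is non-trivial, then
$[p]_{\chi} \times [p']_{\chi} = - [q]_{\chi} \times [q']_{\chi}$ in $\CH_0(S_s \times S_{s'})$.
\end{lemma}

\begin{proof}
Let $\phi: S_s \times S_{s'} \dashrightarrow \A^2$ be the map $(xx',yy')$, and let
$w = \phi(p,p')$. By Lemma~\ref{lemma:two}, $\phi$ is dominant and generically finite. For
$\theta \in \Gamma$, its fibre over the general point $\theta w$ is the cycle
$$\phi^*[\theta w] = \sum_{\theta_1 \theta_2 = \theta}
\bigl( [(\theta_1 p, \theta_2 p')] + [(\theta_1 q, \theta_2 q')] \bigr).$$
Hence
$$[p]_{\chi} \times [p']_{\chi} + [q]_{\chi} \times [q']_{\chi}
= \sum_{\theta} \chi(\theta)^{-1} \phi^*[\theta w].$$
The points $\theta w$ are rationally equivalent on $\PP^2$, so the class of $\phi^*[\theta w]$ is
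independent of $\theta$. Since $\sum \chi(\theta)^{-1} = 0$, the right hand side vanishes.
\end{proof}

We now return to $V = S_1 \times_Y \cdots \times_Y S_k$, and fix $N \ge 2$ and a primitive
character $\chi$. For $P = (p_1,\ldots,p_N) \in V^N$, put
$$\Delta(P) = \sum_{\sigma \in \mathfrak{S}_N} \sgn(\sigma)^k\,
[p_{\sigma(1)}]_{\chi} \times \cdots \times [p_{\sigma(N)}]_{\chi}.$$
The operator $\Delta$ is a linear combination of automorphisms of $V^N$, so it defines an
endomorphism of $\CH_0(V^N)$. The classes $[p]_{\chi}$ span the $\chi$-eigenspace of $\CH_0(V)$,
and therefore Theorem~\ref{theorem:two} says that $\Delta = 0$.

Let $s_i \in Y$ and $p_{ij} \in S_j$ be the images of $p_i$, and let $Y^{(N)}$ be the $N$th
symmetric power of $Y$.

\begin{df}
Let $\pi: V^N \dashrightarrow Y^{(N)} \times (\MM_N \times \A^2)^k$ be the map with coordinates
$$D = \sum_i s_i, \qquad M_j = L(p_{1j}) \cdots L(p_{Nj}), \qquad
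\kappa_j = \prod_i x(p_{ij}), \qquad \lambda_j = \prod_i y(p_{ij}).$$
Let $\WW$ be the closure of its image in $Y^{(N)} \times (\PP^{2N} \times \PP^2)^k$.
\end{df}

\begin{lemma} \label{lemma:quotient} The map $\pi: V^N \dashrightarrow \WW$ has the following properties.
\begin{enumerate}
\item[(a)] It is generically finite, and the class $\Delta(P)$ is constant on a general fibre.
\item[(b)] A general fibre of $\WW \rightarrow Y^{(N)}$ is irreducible and is not uniruled.
\item[(c)] The map $\WW \dashrightarrow Y^{(N)} \times \A^{2k}$ given by $D$, the $\kappa_j$, and the
$\lambda_j$ is dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma^0$ be the kernel of the product map $\Gamma^N \rightarrow \Gamma$. A general point of
$V^N/\Gamma^0$ is determined by the $s_i$, the values of $\xi$ and $\eta$ at the $p_{ij}$, and
the $\kappa_j$ and $\lambda_j$. Let $\mathfrak{S}_N$ act by permuting the $s_i$, by
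refactorization for each $j$, and trivially on the $\kappa_j$ and $\lambda_j$. This is a well
defined birational action on $V^N/\Gamma^0$, because refactorization permutes the values of $t$
and fixes the products of the values of $\xi$ and of $\eta$. By Lemma~\ref{lemma:factor}, a
general fibre of $\pi$ is the preimage of a single orbit.

The class $\Delta(P)$ is invariant under $\Gamma^0$, since
$[\theta p]_{\chi} = \chi(\theta)[p]_{\chi}$. The transposition $(i,i+1)$ replaces
$(p_i,p_{i+1})$ by a pair $(q',q)$, where $q$ lies over $s_i$ and $q'$ lies over $s_{i+1}$.
Applying Lemma~\ref{lemma:sign} to each $S_j$ and taking the exterior product, we find that
$$[p_i]_{\chi} \times [p_{i+1}]_{\chi} = (-1)^k\, [q]_{\chi} \times [q']_{\chi}.$$
Exchanging the arguments $q$ and $q'$ multiplies $\Delta$ by a second factor of $(-1)^k$. So
$\Delta(P)$ is invariant under these transpositions, which proves~(a).

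The fibre of $\WW$ over a general divisor $\sum s_i$ is birational to
$(V_{s_1} \times \cdots \times V_{s_N})/\Gamma^0$. A smooth curve $F(x,y) = 0$ of the
form~\eqref{eq:surface} carries the holomorphic form $dx/F_y$, which is an eigenvector for a
character independent of $s$. The product of these $kN$ forms is a non-zero holomorphic form of
top degree fixed by $\Gamma^0$. It descends to a holomorphic form on any resolution of the
quotient, and this gives~(b). Part~(c) follows from the dominance of the map $\phi$ in the proof
of Lemma~\ref{lemma:sign}.
\end{proof}

\section{Rational Curves}

We shall use the theorem of Miyaoka and Mori~\cite{MM}: a smooth projective variety $X$ is
uniruled if a general point of $X$ lies on an irreducible curve $C$ with $K_X \cdot C < 0$. The
following consequence saves us from having to analyze singularities.

\begin{lemma} \label{lemma:adjunction}
Let $X$ be a smooth projective variety, and let $F$ be a section of a vector bundle $\EE$ on $X$.
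Let $W$ be an irreducible component of the zero locus of $F$, at whose general point $F$ is
transverse to the zero section. Suppose that
$$K_X \otimes \det \EE \simeq f^* \OL(-l),$$
where $l > 0$ and $f: X \rightarrow \PP^r$ is a morphism which is not constant on $W$. Then $W$
is uniruled.
\end{lemma}

\begin{proof}
Let $\iota: W' \rightarrow W$ be the normalization. At the generic point, the Poincar\'e residue
identifies $K_{W'}$ with $\iota^*(K_X \otimes \det \EE)$. We claim that this identification
extends to a homomorphism
$$K_{W'} \rightarrow \iota^*(K_X \otimes \det \EE)$$
over the smooth locus of $W'$. Work on an affine open subset of $X$ where $\EE$ is trivial, and
add to the components of $F$ general elements of the square of the ideal of $W$. This does not
change the residue. By Bertini's theorem, the new equations define a complete intersection $Z$,
of which $W$ is a generically reduced component. The dualizing sheaf $\omega_Z$ is the
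restriction of $K_X \otimes \det \EE$. The trace map $\iota_* \omega_{W'} \rightarrow \omega_Z$
shows that every section of $\omega_{W'}$ is sent to a regular section of $\iota^* \omega_Z$.
As $\iota$ is finite, these sections generate $\omega_{W'}$, and the claim follows.

A general complete intersection curve $C$ of very ample divisors on $W'$ lies in the smooth locus
and is not contracted by $f$. By the claim,
$K_{W'} \cdot C \le - l \deg(f^*\OL(1)|_C) < 0$. Such curves pass through a general point, so we
may apply~\cite{MM} to a resolution of $W'$ which is an isomorphism over the smooth locus.
\end{proof}

\begin{lemma} \label{lemma:uniruled}
If $N \ge 2$ and $N \ge e+g$, then $\WW$ is uniruled.
\end{lemma}

\begin{proof}
Let $w$ be a general point of $\WW$. Its divisor moves in a complete linear system $\PP^r$, where
$r = N - g \ge e \ge 1$. Let $W$ be the component through $w$ of the fibre of
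$\WW \dashrightarrow \Pic^N(Y) \times \A^{2k}$. Thus the $\kappa_j$ and $\lambda_j$ are constant
on $W$, and $D$ varies in $\PP^r$. By Lemma~\ref{lemma:quotient}, $W$ dominates $\PP^r$, and
$$\dim W = (k+1)N - g - 2k = r + k(N-2).$$
It is enough to show that $W$ is uniruled. We write down its equations one factor at a time, and
suppress the index $j$ except in $e_j$.

The line bundle $\LL \boxtimes \cdots \boxtimes \LL$ descends to $Y^{(N)}$. Its restriction to
$\PP^r$ is $\OL(e_j)$, because the divisors containing a general point of $Y$ form a hyperplane.
A section $h$ of $\LL^{\otimes i}$ therefore has a norm $\Nm(h)(D) = h(s_1) \cdots h(s_N)$, which
is a form of degree $i e_j$ on $\PP^r$. Let $\ba,\bb,\bc,\bd$ be the norms of $a,b,c,d$, and let
$$\bp(T) = \Nm\bigl(bc - (bc - ad)T\bigr) = \bb\bc \prod_i (1 - t(s_i) T).$$
The coefficients of $\bp$ are forms of degree $2e_j$, and we have $\bp(0) = \bb\bc$ and
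$\bp(1) = \ba\bd$. Introduce the constants $\rho = (-1)^N \kappa^{-m}$ and
$\nu = (-1)^N \lambda^{-n}$. Then~\eqref{eq:invariants} becomes
\begin{equation} \label{eq:fibre}
\alpha(0) = \rho\, \bc/\ba, \qquad \delta(0) = \nu\, \bb/\ba, \qquad \det M = \rho\nu\, \bp(T)/\ba^2.
\end{equation}
For fixed $D$, these equations define a fibre of the map
$$\MM_N \dashrightarrow \A^{N+2}, \qquad
M \mapsto \left( \alpha(0),\ \delta(0),\ \frac{\det M}{\alpha(0)\delta(0)} \right).$$
This map is dominant by~\eqref{eq:invariants} and Lemma~\ref{lemma:two}. The matrix attached to
$w$ is a general point of $\MM_N$, so the scheme~\eqref{eq:fibre} is smooth of dimension $N-2$
at that matrix.

Now put $M' = \ba M$, with entries $\alpha'$, $z\beta'$, $z\gamma'$, $\delta'$. Its $2N+2$
coefficients form a point in the total space of $\OL(e_j)^{\oplus (2N+2)}$ over $\PP^r$. For any
$M \in \MM_N$, the determinant at $T = 1$ is equal to $\alpha(1) + \delta(1) - 1$. So $M'$
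satisfies five linear equations:
\begin{equation} \label{eq:linear}
\begin{gathered}
\alpha'(0) = \rho \bc, \qquad \delta'(0) = \nu \bb, \qquad
\alpha'(1) + \delta'(1) = \ba + \rho\nu \bd, \\
\alpha'(1) + \beta'(1) = \ba, \qquad \gamma'(1) + \delta'(1) = \ba.
\end{gathered}
\end{equation}
Since $N \ge 2$, the left hand sides are linearly independent. Solving for five of the
coefficients identifies the locus~\eqref{eq:linear} with the total space of
$\OL(e_j)^{\oplus (2N-3)}$. On this locus, $\det M'$ takes the value $\rho\nu\bb\bc$ at $T = 0$
and the value $\rho\nu\ba\bd$ at $T = 1$. Hence
$$\det M' - \rho\nu\, \bp(T) = T(T-1)\, Q(T), \qquad \deg Q \le N-2.$$
Where $\ba \ne 0$, the conditions $M \in \MM_N$ and~\eqref{eq:fibre} are equivalent, as
equations of schemes, to~\eqref{eq:linear} together with the vanishing of the $N-1$ coefficients
of $Q$.

Compactify the total space of $\OL(e_j)^{\oplus(2N-3)}$ to a projective bundle
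$X_j \rightarrow \PP^r$. Let $H_j$ be the divisor at infinity, and let $H$ be the pullback of a
hyperplane in $\PP^r$. Then
$$K_{X_j/\PP^r} = -(2N-3) e_j H - (2N-2) H_j.$$
Each coefficient of $Q$ takes values in $\OL(2e_j)$ and has degree at most two in the fibre
coordinates. Together they give a section of $\EE_j = \OL(2e_j H + 2H_j)^{\oplus (N-1)}$, and
$$K_{X_j/\PP^r} + \det \EE_j = e_j H.$$

Finally, let $X$ be the fibre product of the $X_j$ over $\PP^r$, and let $\EE$ be the direct sum
of the pullbacks of the $\EE_j$. We have identified $W$ birationally with a subvariety of the
zero locus of a section of $\EE$. This subvariety has dimension
$r + k(N-2) = \dim X - \mathrm{rank}\, \EE$, and the smoothness of~\eqref{eq:fibre} shows that
the section is transverse at $w$. Moreover,
$$K_X + \det \EE = (e - r - 1) H.$$
Since $r \ge e$, Lemma~\ref{lemma:adjunction} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:two}]
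Hypothesis~(i) forces $e_j \ge 1$. So if $N = 1$, then $k = e = 1$ and $g = 0$.
Equation~\eqref{eq:surface} is then linear in the coordinate of $Y = \PP^1$, the surface $V$ is
rational, and the $\chi$-eigenspace is zero. We may therefore assume that $N \ge 2$.

Let $s_0$ be a zero of the function $t$ attached to $S_1$. If $p \in V$ lies over $s_0$, then
$[\theta p] = [p]$ for all $\theta \in \Gamma_1$, by Lemma~\ref{lemma:cusp}. As $\chi$ is
non-trivial on $\Gamma_1$, we get $[p]_{\chi} = 0$. Thus $\Delta$ kills every point of $V^N$
which has a coordinate over $s_0$.

Let $P \in V^N$ be general. By Lemma~\ref{lemma:uniruled}, there is a family of rational curves
covering $\WW$. By Lemma~\ref{lemma:quotient}(b), its general member is not contracted in
$Y^{(N)}$. So there is a morphism $R: \PP^1 \rightarrow \WW$ with $R(0) = \pi(P)$ whose image in
$Y^{(N)}$ is a curve. Being rational, this curve lies in a complete linear system. The members of
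that system which contain $s_0$ form a linear subspace of codimension at most one, which the
curve must meet. We may thus choose the coordinate on $\PP^1$ so that the divisor attached to
$R(\infty)$ contains $s_0$.

Let $Z \subset V^N \times \WW$ be the closure of the graph of $\pi$. Since $Z \rightarrow \WW$ is
surjective, and finite over a neighbourhood of $\pi(P)$, some component of
$Z \times_{\WW} \PP^1$ is a curve dominating $\PP^1$. Let $B$ be its normalization, with maps
$h: B \rightarrow V^N$ and $\psi: B \rightarrow \PP^1$. The cycle $h_* \psi^*[0]$ is supported on
the fibre of $\pi$ through $P$. Every point of $h_* \psi^*[\infty]$ has a coordinate over $s_0$.
These two cycles are rationally equivalent, so Lemma~\ref{lemma:quotient}(a) gives
$$\deg(\psi)\, \Delta(P) = \Delta(h_* \psi^*[0]) = \Delta(h_* \psi^*[\infty]) = 0.$$
General points generate $\CH_0(V^N)$, and hence $\Delta = 0$.
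\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $S$ be the minimal resolution of $\Sigma$. The canonical bundle of
$Y \times \PP^1 \times \PP^1$ has no cohomology in degrees $0$ and $1$. By adjunction and~(ii),
$$H^0(S,K_S) = H^0(Y,K_Y \otimes \LL) \otimes H^0(\PP^1 \times \PP^1, \OL(m-2,n-2)).$$
The first factor has dimension $e+g-1$. The monomial $x^i y^j$ corresponds to the relative form
$x^i y^j dx/F_y$, where $F$ is the left hand side of~\eqref{eq:surface}. Under
$(\theta_1,\theta_2) \in \mu_m \times \mu_n$, this form is multiplied by
$\theta_1^{i+1}\theta_2^{j+1}$. So each primitive character occurs $e+g-1$ times in $H^0(S,K_S)$,
and no other character occurs.

Let $S'$ be a smooth projective model of $\Sigma/G$, and let $\Xi$ be the set of primitive
characters which are trivial on $G$. Since $H^0(S',K_{S'}) = H^0(S,K_S)^G$, we have
$$p_g(S') = |\Xi| \cdot (e+g-1).$$
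Take $N > p_g(S')$ and $z_1, \ldots, z_N \in T(S')$, and pull these classes back to
$G$-invariant elements of $T(S)$. Equation~\eqref{eq:surface} is linear in $x^m$ and in $y^n$, so
both $S/\mu_m$ and $S/\mu_n$ are birational to $Y \times \PP^1$, whose Albanese kernel is zero.
It follows that only primitive characters occur in $T(S) \otimes \C$. Each of our $N$ classes is
therefore a sum of eigenvectors for characters in $\Xi$.

Expand the alternating product by multilinearity. In every term, some character occurs at least
$e+g$ times. Antisymmetrizing first over those factors, we see from Theorem~\ref{theorem:two},
with $k = 1$, that the term is zero. Pushing forward to $(S')^N$, we deduce that the left hand
side of~\eqref{eq:voisin} vanishes in $\CH_0((S')^N) \otimes \C$, and so is torsion. It also lies
in the Albanese kernel of $(S')^N$, which is torsion free by Roitman's theorem~\cite{Roitman}.
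\end{proof}

\section{An Example}

A minimal surface of general type satisfies Noether's inequality $K^2 \ge 2p_g - 4$.
Theorem~\ref{theorem:main} applies to surfaces on the boundary of this region with arbitrarily
large invariants.

\begin{theorem} \label{theorem:example}
Let $e \ge 3$, let $a,b,c,d$ be general binary forms of degree $e$, and let
$S \subset \PP^1 \times \PP^1 \times \PP^1$ be the surface
$$a\, x^3 y^2 + b\, x^3 + c\, y^2 + d = 0.$$
Then $S$ is a simply connected minimal surface of general type with $p_g = 2e-2$ and
$K^2 = 2p_g - 4$. The alternating product of any $2e-1$ zero-cycles of degree zero on $S$ is
rationally equivalent to zero.
\end{theorem}

\begin{proof}
These surfaces form an ample linear system without base points. So $S$ is smooth by Bertini's
theorem, and simply connected by the Lefschetz hyperplane theorem. In particular, $T(S)$ consists
of all classes of degree zero. The surface has class $(e,3,2)$, and $K_S$ is the restriction of
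the nef class $(e-2,1,0)$. Hence $K_S^2 = 4(e-2) > 0$ and $p_g = 2(e-1)$. Finally, $ad/bc$ is not
constant, so Theorem~\ref{theorem:main} applies.
\end{proof}

The rational curves behind Theorem~\ref{theorem:two} can be seen directly in the first
non-trivial case, $k = 1$, $g = 0$, and $e = N = 2$, for any $m$ and $n$. Here
$Y^{(2)} = \PP^2$. If $\alpha_1$ and $\delta_1$ are the coefficients of $T$ in $\alpha'$ and
$\delta'$, the equations of $W$ reduce to
$$\alpha_1 + \delta_1 = \ba - \nu\bb - \rho\bc + \rho\nu\bd, \qquad
\alpha_1 \delta_1 = \rho\nu\, \Nm(bc - ad).$$
Thus $W$ is birational to the double cover of the plane branched along the quartic
$$(\ba - \nu\bb - \rho\bc + \rho\nu\bd)^2 = 4\rho\nu\, \Nm(bc-ad).$$

\end{document}
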